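\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Thin Groups Weakly Commensurable to Cocompact Arithmetic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a cocompact arithmetic lattice of simplest type in $\SU(n,1)$ with $n\ge2$, or a cocompact arithmetic lattice in $\SL_2(\mathbb{C})$ whose commensurability class contains a fibered congruence manifold. We prove that $\Gamma$ has a finitely generated Zariski-dense subgroup of infinite index which contains a conjugate of a power of every element of $\Gamma$. Thus a finitely generated group weakly commensurable to a cocompact arithmetic lattice need not be arithmetic, and can even be a surface group. We also show that every lattice in $\SU(r,s)$, $r\ge s\ge2$, is weakly commensurable to a free subgroup of infinite rank. This answers negatively, for discrete subgroups of simple Lie groups of higher rank, the arithmeticity problem of Prasad and Rapinchuk. As an application, the corresponding locally symmetric spaces have covers of infinite volume with the same rational length spectrum.
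\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the theory of arithmetic groups is that the eigenvalues of individual elements determine a great deal about the group. Let $F$ be a field of characteristic zero. Following Prasad and Rapinchuk \cite{PR09}, two semisimple matrices of infinite order over $F$ are called \emph{weakly commensurable} if the subgroups of $\overline{F}^{\times}$ generated by their eigenvalues intersect nontrivially. Two Zariski-dense subgroups of semisimple groups are weakly commensurable if every semisimple element of infinite order in either one is weakly commensurable to such an element in the other. This relation is the algebraic counterpart of the equality
$$\mathbb{Q}\cdot L(M_1)=\mathbb{Q}\cdot L(M_2),$$
where $L(M)$ is the set of lengths of closed geodesics of a locally symmetric space $M$. We study whether it detects arithmeticity.

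Reid \cite{Re92}, and Chinburg, Hamilton, Long and Reid \cite{CHLR08}, showed that the rational length spectrum determines the commensurability class of an arithmetic hyperbolic manifold of dimension two and three, respectively. Prasad and Rapinchuk \cite{PR09} treated arithmetic subgroups of all absolutely almost simple groups. They also proved that a \emph{lattice} weakly commensurable to an arithmetic lattice is arithmetic. For general Zariski-dense subgroups this fails in rank one. The $m$-th powers in a cocompact rank one lattice generate a subgroup of infinite index for suitable $m$ \cite[Remark 5.5]{PR09}, although this construction gives no control on finite generation. A finitely generated example, familiar from Rapinchuk's expositions of the subject, is the subgroup of $\SL_2(\mathbb{Z})$ generated by
$\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$
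with $m\ge3$. It has infinite index, and every integer congruent to $2$ modulo $m^2$ is one of its traces. Prasad and Rapinchuk asked whether a Zariski-dense subgroup weakly commensurable to an $S$-arithmetic group of rank at least two must be $S$-arithmetic, and singled out the case of discrete subgroups of a simple group over a local field \cite[Problem 10.1]{PR14}.

To our knowledge, no finitely generated example was known for a cocompact lattice. Such a subgroup has to account for infinitely many unrelated eigenvalues with finitely many generators. In $\SL_2(\mathbb{Z})$ this is done by unipotent elements, which produce an arithmetic progression of traces, but a cocompact lattice has no nontrivial unipotent elements. Our main result is that examples nevertheless exist.

\begin{thm}\label{main}
Let $\Gamma$ be a cocompact arithmetic lattice in a Lie group $G$. Suppose that one of the following holds.
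\begin{enumerate}[(i)]
\item $G=\SL_2(\mathbb{C})$, and some congruence manifold in the commensurability class of $\Gamma$ fibers over the circle.
\item $G=\SU(n,1)$ with $n\ge2$, and $\Gamma$ is of simplest type.
\end{enumerate}
Then $\Gamma$ has a finitely generated Zariski-dense subgroup $\Delta$ of infinite index such that every element of $\Gamma$ has a positive power which is conjugate into $\Delta$ by an element of the commensurator of $\Gamma$. In particular, $\Delta$ is weakly commensurable to $\Gamma$. In case (i), $\Delta$ is the fundamental group of a closed surface. In case (ii), $\Delta$ is of type $F_{n-1}$, and so is finitely presented when $n\ge3$.
\end{thm}

Hypothesis (i) holds for an explicit lattice studied by Dunfield and Ramakrishnan \cite{DR10}, and for infinitely many commensurability classes by the work of Agol and Stover \cite{AS23}.

The group $\Delta$ is the kernel of the period map of a harmonic $1$-form $\omega$. We show that at a suitable finite place, every element of infinite order has powers with conjugates converging to one fixed transvection $u$. Hence the single linear condition that $\omega$ has average zero under $u$ forces a vanishing period on a conjugate of a power of every element. It then remains to satisfy this condition with a form whose kernel is finitely generated. A related transfer argument appears in \cite{DR10}, where the vanishing of a Hecke eigenvalue makes a fibered class vanish on the preimage of a closed orbit. In case (ii), finitely generated kernels were constructed by Stover \cite{St21}, and kernels of type $F_{n-1}$ by Llosa Isenrich and Py \cite{LP24}. We take from the latter the use of holomorphic forms with isolated zeros. Spanning cotangent spaces by commensurator translates is an idea found in Clozel \cite{Cl92}.

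In higher rank we prove the following result, which gives a negative answer to \cite[Problem 10.1]{PR14} for discrete subgroups of an absolutely simple real group.

\begin{thm}\label{main2}
Let $\Gamma$ be a lattice in $\SU(r,s)$, where $r\ge s\ge2$. Then $\Gamma$ has a Zariski-dense subgroup $\Delta$, free of infinite rank, which contains a $\Gamma$-conjugate of a positive power of every semisimple element of $\Gamma$. In particular, $\Delta$ is weakly commensurable to the arithmetic group $\Gamma$, and is not $S$-arithmetic for any finite set of places $S$.
\end{thm}

The proof is an infinite ping-pong with conjugates of prescribed elements, a method used by Gelander \cite{Ge15} and Gelander and Meiri \cite{GM17} in the study of invariable generation. The paper \cite{GM17} gives arithmetic groups with the congruence subgroup property in which a proper subgroup meets every conjugacy class. It therefore already yields non-arithmetic weakly commensurable subgroups in certain lattices in products with a rank one factor. In a simple group of higher rank, one must also accommodate elements which have several eigenvalues of maximal modulus.

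The two theorems have the following geometric consequence.

\begin{cor}\label{lengths}
Let $\Gamma$ be a torsion-free lattice as in Theorem \ref{main} or Theorem \ref{main2}, and let $M$ be the associated locally symmetric manifold. Then $M$ has a cover $M'$ of infinite volume, with Zariski-dense fundamental group, such that
$$\mathbb{Q}\cdot L(M')=\mathbb{Q}\cdot L(M).$$
In the setting of Theorem \ref{main}, $\pi_1(M')$ is finitely generated, and in case (i), $M'$ is diffeomorphic to the product of a closed surface with $\mathbb{R}$.
\end{cor}

In connection with \cite[Problem 10.3]{PR14}, Prasad and Rapinchuk also raise the question whether weak commensurability of Zariski-dense subgroups preserves the existence of unipotent elements. Our construction shows that it does not, even for discrete groups in higher rank.

\begin{cor}\label{unipotent}
Every non-cocompact lattice in $\SU(r,s)$, $r\ge s\ge2$, is weakly commensurable to a Zariski-dense subgroup without nontrivial unipotent elements.
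\end{cor}

We do not decide whether a \emph{finitely generated} group weakly commensurable to a higher rank arithmetic group is arithmetic. Our methods also say nothing about $\SL_3(\mathbb{Z})$ or $\SL_2(\mathbb{Z}[1/p])$, or about finitely generated subgroups of cocompact Fuchsian groups.

Section 2 collects the facts we need on congruence subgroups, harmonic forms and their periods. Theorem \ref{main} is proved in Section 3 and Theorem \ref{main2} in Section 4. The two corollaries are deduced in Section 5.

\section{Preliminaries}

\subsection{Weak commensurability}

We obtain weak commensurability from a stronger property.

\begin{defn}
Let $\Delta\subseteq\Gamma$ be subgroups of a linear semisimple Lie group $G$. We call $\Delta$ \emph{exhaustive} in $\Gamma$ if for every semisimple $\gamma\in\Gamma$ of infinite order there exist $g\in G$ and $m\ge1$ with $g\gamma^mg^{-1}\in\Delta$.
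\end{defn}

\begin{lem}\label{exhaustive}
If $\Delta$ is Zariski dense and exhaustive in $\Gamma$, then $\Delta$ and $\Gamma$ are weakly commensurable.
\end{lem}
\begin{proof}
A semisimple element $\gamma$ of infinite order has an eigenvalue $\lambda$ which is not a root of unity. Then $\lambda^m\ne1$ lies in the group generated by the eigenvalues of $\gamma$, and is an eigenvalue of $g\gamma^mg^{-1}$. The other direction holds because $\Delta\subseteq\Gamma$.
\end{proof}

\subsection{Congruence subgroups}

Until the end of Section 3, $G$ is $\SL_2(\mathbb{C})$ or $\SU(n,1)$ with $n\ge2$, and $X$ is its symmetric space. We put $N=2$ in the first case and $N=n+1$ in the second.

A commensurability class of cocompact arithmetic lattices in $G$ is given by a number field $k$ and a simply connected, absolutely almost simple, anisotropic $k$-group $\G$. Here $\G(k_{v_0})=G$ at one archimedean place $v_0$, and $\G(k_v)$ is compact at all other archimedean places $v$. Let $\Af$ be the ring of finite adeles of $k$. For a compact open subgroup $K\subseteq\G(\Af)$, put
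$$\Gamma_K=\G(k)\cap K,\qquad M_K=\Gamma_K\backslash X.$$
The groups $\Gamma_K$ are the \emph{congruence subgroups}, and $M_K$ is a \emph{congruence manifold} if $\Gamma_K$ is torsion-free. The lattices in the class are the subgroups of $G$ commensurable with the $\Gamma_K$, and $\G(k)$ lies in their commensurator. When $G=\SU(n,1)$, the class is of \emph{simplest type} if $\G$ is the special unitary group of a hermitian form over a CM quadratic extension of $k$.

\begin{thm}[{\cite[Theorems 7.8 and 7.12]{PlR94}}]\label{approx}
\leavevmode
\begin{enumerate}[(i)]
\item For every finite set $S$ of places, $\G(k)$ is dense in $\prod_{v\in S}\G(k_v)$.
\item If $\G(k_v)$ is noncompact, then $\G(k)\G(k_v)$ is dense in the group of adelic points of $\G$. In particular, $\G(k)$ is dense in $\G(\Af)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Ka77}, \cite{Sh79}, \cite[Chapter VIII]{BW00}}]\label{betti}
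If $G=\SU(n,1)$ and the class is of simplest type, then some congruence manifold $M_K$ has positive first Betti number.
\end{thm}

The group $\G$ is quasi-split at almost all places, and is an inner form over an extension of $k$ of degree at most two. By the Chebotarev density theorem, we may therefore fix an odd prime $p$, a place $\fp$ of $k$ with $k_{\fp}=\mathbb{Q}_p$, and an identification
$$\G(k_{\fp})=\SL_N(\mathbb{Q}_p).$$
We regard this group as a direct factor of $\G(\Af)=\G(k_{\fp})\times\G(\Af^{\fp})$. We call $K$ \emph{standard} if $K=K_{\fp}\times K^{\fp}$, where $K^{\fp}\subseteq\G(\Af^{\fp})$ is compact open and $K_{\fp}$ is the kernel of $\SL_N(\mathbb{Z}_p)\to\SL_N(\mathbb{Z}/p^a\mathbb{Z})$ for some $a\ge1$. Standard subgroups form a basis of neighborhoods of the identity. Since $p$ is odd, $\Gamma_K$ is torsion-free for standard $K$.

\subsection{Harmonic forms and periods}

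Let $\cH$ be the space of real closed and coclosed $1$-forms on $X$ which are invariant under some congruence subgroup. The group $\G(k)$ acts on $\cH$ by $g\omega=(g^{-1})^*\omega$. This action extends to $\G(\Af)$: if $\omega$ is $\Gamma_K$-invariant and $g\in\G(\Af)$, choose $g_0\in\G(k)\cap gK$ by Theorem \ref{approx}(ii) and put $g\omega=g_0\omega$. Every vector has an open stabilizer, and $\cH^K=\cH^{\Gamma_K}$. If $\Gamma_K$ is torsion-free, Hodge theory gives
\begin{equation}\label{hodge}
\cH^K\simeq H^1(M_K,\mathbb{R})=\mathrm{Hom}(\Gamma_K,\mathbb{R}).
\end{equation}
For $\omega\in\cH^K$, put
$$\|\omega\|_{\infty}=\sup_{x\in X}|\omega_x|,\qquad\|\omega\|_2^2=\frac{1}{\mathrm{vol}(M_K)}\int_{M_K}|\omega|^2.$$
These norms do not depend on $K$ and are $\G(\Af)$-invariant. For a compact subgroup $C\subseteq\G(\Af)$, let $A_C$ be the averaging operator over $C$. Thus $A_C\omega$ is the mean of the finite orbit $C\omega$, and $A_C$ is the orthogonal projection onto $\cH^C$.

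\begin{defn}
An element $\gamma\in\G(k)$ is \emph{integral} if it lies in a congruence subgroup. For such $\gamma$ and for $\omega\in\cH$, choose $x\in X$ and $m\ge1$ with $\gamma^m\omega=\omega$, and define the \emph{period}
$$\per(\omega,\gamma)=\frac1m\int_x^{\gamma^mx}\omega.$$
Denote by $\cH_{\mathbb{Q}}$ the space of forms in $\cH$ all of whose periods are rational.
\end{defn}

The period is independent of $x$ and $m$, and is linear in $\omega$. For $g\in\G(k)$ and $m\in\mathbb{Z}$,
\begin{equation}\label{equivariance}
\per(\omega,\gamma^m)=m\per(\omega,\gamma),\qquad\per(g\omega,g\gamma g^{-1})=\per(\omega,\gamma).
\end{equation}
The isomorphism (\ref{hodge}) is $\omega\mapsto\per(\omega,\cdot)$. Every integral element has a positive power in $\Gamma_K$, so $\cH_{\mathbb{Q}}^K$ corresponds to $\mathrm{Hom}(\Gamma_K,\mathbb{Q})$. By (\ref{equivariance}), the space $\cH_{\mathbb{Q}}$ is stable under $\G(\Af)$, and hence under every $A_C$.

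\begin{lem}\label{noinvariants}
The only element of $\cH$ fixed by $\SL_N(\mathbb{Q}_p)$ is zero.
\end{lem}
\begin{proof}
Such a form $\omega$ is fixed by $\G(k)\cap(\G(k_{\fp})\times K^{\fp})$ for some $K^{\fp}$. This group is dense in $G$ by Theorem \ref{approx}(ii) with $v=\fp$. Hence $\omega$ is $G$-invariant. The stabilizer in $G$ of a point of $X$ fixes no nonzero cotangent vector, so $\omega=0$.
\end{proof}

\subsection{Closed one-forms and finiteness}

A group is of type $F_m$ if it has a classifying space with finite $m$-skeleton. Types $F_1$ and $F_2$ mean finitely generated and finitely presented. Part (i) of the next lemma is the classical observation used by Tischler \cite{Ti70}, and part (ii) is a special case of the argument in \cite{LP24}.

\begin{lem}\label{morse}
Let $M$ be a closed connected aspherical manifold, and let $\alpha$ be a closed, non-exact real $1$-form on $M$ with rational periods. Let $\Delta$ be the kernel of the period map $\pi_1(M)\to\mathbb{Q}$, and let $M'$ be the corresponding infinite cyclic cover.
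\begin{enumerate}[(i)]
\item If $\dim M=3$ and $\alpha$ has no zeros, then $M'\simeq\Sigma\times\mathbb{R}$ for a closed surface $\Sigma$, and $\Delta\simeq\pi_1(\Sigma)$.
\item If $\dim M=2n\ge4$ and every zero of $\alpha$ is nondegenerate of index $n$, then $\Delta$ is of type $F_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Rescale $\alpha$ so that its group of periods is $\mathbb{Z}$. On $M'$ we have $\alpha=df$ for a proper surjective function $f:M'\to\mathbb{R}$. In case (i), $f$ is a submersion, and hence a trivial fiber bundle with compact fiber.

In case (ii), both $f$ and $-f$ are Morse functions all of whose critical points have index $n$. Choose a regular value $c$, and put $W_j=f^{-1}([c-j,c+j])$ for $j\ge1$. These compact manifolds exhaust $M'$. Up to homotopy, $W_{j+1}$ is obtained from $W_j$ by attaching $n$-cells. Hence $M'$ is homotopy equivalent to a complex obtained from a finite complex by attaching $n$-cells. This complex has finite $(n-1)$-skeleton and is a classifying space for $\Delta$.
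\end{proof}

\section{Proof of the Main Theorem}

Let $E$ be the $N\times N$ matrix whose $(1,N)$-entry is $1$ and whose other entries are $0$. In $\SL_N(\mathbb{Q}_p)$, put
$$u=1+E,\qquad U_j=1+p^{-j}\mathbb{Z}_pE\quad(j\ge0),$$
and write $A_j=A_{U_j}$. The group $U_0$ is the closure of the group generated by $u$. We first show that powers of any nontrivial element near the identity degenerate to $u$ under conjugation.

\begin{lem}\label{local}
Let $\gamma\in\SL_N(\mathbb{Z}_p)$ satisfy $\gamma\equiv1\pmod p$ and $\gamma\ne1$. Then there exist $g_j\in\SL_N(\mathbb{Q}_p)$ and positive integers $m_j$ such that $g_j\gamma^{m_j}g_j^{-1}\to u$.
\end{lem}
\begin{proof}
The matrix $Y=\log\gamma\in p\mathrm{M}_N(\mathbb{Z}_p)$ is nonzero and has trace zero, so it is not scalar. Since $Y^l/l!$ is integral for every $l$, the exponential series gives
\begin{equation}\label{taylor}
\|\gamma^m-1-mY\|\le C|m|_p^2\qquad(m\in\mathbb{Z})
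\end{equation}
for a constant $C$, where $\|\cdot\|$ is the largest absolute value of an entry. Choose a vector $v$ such that $v$ and $Yv$ are linearly independent. There is a basis of determinant one whose last vector is $v$ and whose first vector is a multiple of $Yv$. After conjugating $\gamma$ and $Y$ in $\SL_N(\mathbb{Q}_p)$ and changing $C$, we may thus assume that the $(1,N)$-entry $c$ of $Y$ is nonzero.

Put $d=\diag(p^{-1},1,\dots,1,p)$. Conjugation by $d^j$ multiplies the $(1,N)$-entry of a matrix by $p^{-2j}$, and every other entry by a number of absolute value at most $p^j$. Hence
$$p^{2j}d^jYd^{-j}\to cE.$$
For large $j$ we have $p^{2j}c^{-1}\in\mathbb{Z}_p$, so we can choose a positive integer $m_j\in p^{2j}c^{-1}(1+p^j\mathbb{Z}_p)$. Then $m_jd^jYd^{-j}\to E$. By (\ref{taylor}),
$$\|d^j(\gamma^{m_j}-1-m_jY)d^{-j}\|\le Cp^{2j}|m_j|_p^2=C|c|_p^{-2}p^{-2j}\to0.$$
Therefore $d^j\gamma^{m_j}d^{-j}\to1+E$.
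\end{proof}

\begin{prop}\label{vanishing}
Let $K$ be standard, and let $\omega\in\cH^K$ satisfy $A_0\omega=0$. Then for every integral $\gamma\in\G(k)$ of infinite order, there exist $g\in\G(k)$ and $m\ge1$ such that
$$g\gamma^mg^{-1}\in\Gamma_K,\qquad\per(\omega,g\gamma^mg^{-1})=0.$$
\end{prop}
\begin{proof}
Replacing $\gamma$ by a power, we may assume that $\gamma\in\Gamma_K$. By Lemma \ref{local}, there exist $g_{\fp}\in\SL_N(\mathbb{Q}_p)$ and $l\ge1$ with $g_{\fp}\gamma^lg_{\fp}^{-1}\in uK_{\fp}$. By Theorem \ref{approx}(ii), we can choose
$$g\in\G(k)\cap(K_{\fp}g_{\fp}\times K^{\fp}).$$
Put $\delta=g\gamma^lg^{-1}$. Since $u$ normalizes $K_{\fp}$, the component of $\delta$ at $\fp$ lies in $uK_{\fp}$. Its component away from $\fp$ lies in $K^{\fp}$. Hence $\delta\in uK$, and $\delta$ acts on $\cH^K$ in the same way as $u$.

Let $q=p^a$ be the level of $K_{\fp}$, so that $u^q\in K_{\fp}$. Then $\delta^q\in\Gamma_K$, and
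$$\sum_{i=0}^{q-1}\delta^i\omega=\sum_{i=0}^{q-1}u^i\omega=qA_0\omega=0.$$
By (\ref{equivariance}), $\per(\delta^i\omega,\delta)=\per(\omega,\delta)$ for every $i$. Taking the period of the above sum along $\delta$, we obtain
$$\per(\omega,\delta^q)=q\per(\omega,\delta)=0.$$
This proves the proposition with $m=lq$.
\end{proof}

We next look for a form killed by $A_0$ to whose class Lemma \ref{morse} applies. In dimension three we obtain it by perturbing a given fibration, using the following uniform estimate.

\begin{lem}\label{decay}
Suppose that $G=\SL_2(\mathbb{C})$. For every $\omega_0\in\cH$, we have $\|A_{2j}\omega_0\|_{\infty}\to0$ as $j\to\infty$.
\end{lem}
\begin{proof}
Choose a standard $K$ which fixes $\omega_0$, and let $p^a$ be the level of $K_{\fp}$.

We first prove convergence in $L^2$. Let $\overline{\cH}$ be the Hilbert completion of $\cH$. It is a continuous unitary representation of $\G(\Af)$. The projection $A_K$ maps the dense subspace $\cH$ onto the finite-dimensional space $\cH^K$, so $\overline{\cH}^K=\cH^K$. The operators $A_{2j}$ form a decreasing sequence of orthogonal projections which commute with $K^{\fp}$. Hence $A_{2j}\omega_0$ converges to a vector $\xi\in\overline{\cH}$ fixed by $K^{\fp}$ and by $1+\mathbb{Q}_pE$. By the Mautner phenomenon \cite[\S1.4]{BHV08}, a vector in a unitary representation of $\SL_2(\mathbb{Q}_p)$ which is fixed by $1+\mathbb{Q}_pE$ is fixed by $\SL_2(\mathbb{Q}_p)$. Thus $\xi\in\cH^K$, and $\xi=0$ by Lemma \ref{noinvariants}. Therefore $\|A_{2j}\omega_0\|_2\to0$.

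Put $t=\diag(p,p^{-1})\in\SL_2(\mathbb{Q}_p)$. Since $t^jU_{2j}t^{-j}=U_0$, we have
\begin{equation}\label{shift}
t^jA_{2j}=A_0t^j.
\end{equation}
We claim that $\psi_j=A_0t^j\omega_0$ lies in $\cH^K$ for every $j\ge0$. Let $B$ be the group of lower triangular matrices in $K_{\fp}$, and let
$$I=\left\{g\in\SL_2(\mathbb{Z}_p):g\equiv\begin{pmatrix}1&*\\0&1\end{pmatrix}\pmod{p^a}\right\}.$$
Clearing the upper right entry by a row operation shows that $I=U_0B$. Since $t^{-j}Bt^j\subseteq B$, the vector $t^j\omega_0$ is fixed by $B$. Its orbits under $I$ and $U_0$ therefore coincide, and $\psi_j=A_It^j\omega_0$. So $\psi_j$ is fixed by $I\supseteq K_{\fp}$. It is also fixed by $K^{\fp}$, which proves the claim.

On the finite-dimensional space $\cH^K$ we have $\|\cdot\|_{\infty}\le C\|\cdot\|_2$ for some $C$. By (\ref{shift}) and the invariance of both norms,
$$\|A_{2j}\omega_0\|_{\infty}=\|\psi_j\|_{\infty}\le C\|\psi_j\|_2=C\|A_{2j}\omega_0\|_2\to0.$$
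This proves the lemma.
\end{proof}

\begin{prop}\label{real}
In case (i) of Theorem \ref{main}, there exist a standard $K$ and a nonzero $\omega\in\cH_{\mathbb{Q}}^K$ such that $A_0\omega=0$ and $\omega$ is cohomologous on $M_K$ to a closed form without zeros.
\end{prop}
\begin{proof}
Let $M_{K_0}\to\mathbb{R}/\mathbb{Z}$ be a smooth fibration of a congruence manifold, and let $\alpha_0$ be the pullback of the standard $1$-form. By compactness, $|\alpha_0|\ge c$ everywhere for some $c>0$. Let $\omega_0\in\cH_{\mathbb{Q}}^{K_0}$ be the harmonic form cohomologous to $\alpha_0$. By Lemma \ref{decay}, we can choose $j$ with $\|A_{2j}\omega_0\|_{\infty}<c$. Put
$$\omega_1=\omega_0-A_{2j}\omega_0,\qquad\alpha_1=\alpha_0-A_{2j}\omega_0.$$
These are cohomologous closed forms on a congruence cover $M_{K_1}$ of $M_{K_0}$. The form $\alpha_1$ has no zeros, while $\omega_1\in\cH_{\mathbb{Q}}$ and $A_{2j}\omega_1=0$.

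Put $\omega=t^j\omega_1\in\cH_{\mathbb{Q}}$. Then $A_0\omega=0$ by (\ref{shift}). By the definition of the action, $\omega=g_0\omega_1$ for some $g_0\in\G(k)$. For any standard $K\subseteq g_0K_1g_0^{-1}$, the form $\omega$ is cohomologous on $M_K$ to $g_0\alpha_1$, which has no zeros. An exact form on a closed manifold has a zero, so $\omega\ne0$.
\end{proof}

In the complex case we show instead that the holomorphic forms killed by $A_0$ generate the cotangent bundle at some finite level.

\begin{prop}\label{complex}
In case (ii) of Theorem \ref{main}, there exist a standard $K$ and a nonzero $\omega\in\cH_{\mathbb{Q}}^K$ such that $A_0\omega=0$ and every zero of $\omega$ is nondegenerate of index $n$.
\end{prop}
\begin{proof}
Let $\Omega$ be the space of holomorphic $1$-forms on $X$ invariant under some congruence subgroup. Congruence manifolds are compact K\"ahler manifolds, so $\mathrm{Re}:\Omega\to\cH$ is a $\G(\Af)$-equivariant isomorphism of real vector spaces. Let $V\subseteq\Omega$ be the kernel of $A_0$. It is a complex subspace stable under $\G(\Af^{\fp})$.

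We first show that $V\ne0$. Otherwise the projection $A_0$ is the identity, and $u$ acts trivially on $\cH$. The conjugates of $u$ generate $\SL_N(\mathbb{Q}_p)$, so this group acts trivially as well. Then $\cH=0$ by Lemma \ref{noinvariants}, contrary to Theorem \ref{betti}.

Choose a nonzero $\eta_0\in V$ and a standard subgroup $K_0=K_{\fp}\times K_0^{\fp}$ which fixes it. Let $K_i^{\fp}$, $i\ge1$, be a decreasing sequence of open normal subgroups of $K_0^{\fp}$ forming a basis of neighborhoods of the identity. Put
$$K_i=K_{\fp}\times K_i^{\fp},\qquad V_i=V\cap\Omega^{K_i}.$$
Each $V_i$ is finite-dimensional and stable under $K_0$. Let $O_i$ be the set of $x\in X$ at which the values of the forms in $V_i$ span the holomorphic cotangent space $T_x^*X$. The sets $O_i$ are open, increasing and $\Gamma_{K_0}$-invariant.

We claim that they cover $X$. Let $\Lambda$ be the group of $g\in\G(k)$ whose component at $\fp$ lies in $K_{\fp}$. It is dense in $G$ by Theorem \ref{approx}(i). An element $g\in\Lambda$ acts on $\eta_0$ through its component in $\G(\Af^{\fp})$, so $g\eta_0\in V_i$ for large $i$. Fix $x\in X$. By density, the span of the vectors $(g\eta_0)_x$ with $g\in\Lambda$ contains $(g\eta_0)_x$ for all $g\in G$. This span is thus nonzero and invariant under the stabilizer of $x$ in $G$, which acts irreducibly on $T_x^*X$. Hence it equals $T_x^*X$, and the claim follows.

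Since $M_{K_0}$ is compact, $O_i=X$ for some $i$. Put $K=K_i$. The evaluation map
$$M_K\times V_i\to T^*M_K$$
is a surjection of vector bundles, and hence a submersion. By the parametric transversality theorem, almost every $\eta\in V_i$ is transverse to the zero section. The set of such $\eta$ is open, because $M_K$ is compact. Moreover, $\mathrm{Re}\,V_i$ is the kernel of $A_0$ on $\cH^K$, and $A_0$ preserves $\cH^K_{\mathbb{Q}}$. So the rational forms are dense in $\mathrm{Re}\,V_i$. We can therefore choose a nonzero $\eta\in V_i$, transverse to the zero section, with $\omega=\mathrm{Re}\,\eta\in\cH_{\mathbb{Q}}^K$.

The zeros of $\omega$ are those of $\eta$. Near a zero, $\eta=dF$ for a holomorphic function $F$ with nondegenerate complex Hessian. The Hessian $Q$ of $\mathrm{Re}\,F$ is then nondegenerate and satisfies $Q(\sqrt{-1}\,v)=-Q(v)$. Hence it has index $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
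Take $K$ and $\omega$ from Proposition \ref{real} or Proposition \ref{complex}, and put
$$\Gamma'=\Gamma\cap\Gamma_K,\qquad\Delta=\{\gamma\in\Gamma':\per(\omega,\gamma)=0\}.$$
The group $\Gamma'$ has finite index in both $\Gamma$ and $\Gamma_K$. Since $\omega$ is nonzero and rational, $\Gamma'/\Delta\simeq\mathbb{Z}$. In particular, $\Delta$ has infinite index in $\Gamma$. By Lemma \ref{morse}, applied to the finite cover $\Gamma'\backslash X$ of $M_K$, the group $\Delta$ is a closed surface group in case (i) and is of type $F_{n-1}$ in case (ii).

By the Borel density theorem, $\Gamma'$ is Zariski dense in the real algebraic group $G$. So $\Gamma'$ is not cyclic, and the torsion-free group $\Delta$ is infinite. As $\Delta$ is normal in $\Gamma'$, the Lie algebra of its Zariski closure is a nonzero ideal of the simple Lie algebra of $G$. Hence $\Delta$ is Zariski dense.

Finally, let $\gamma\in\Gamma$. If $\gamma$ has finite order, a power of it is trivial. Otherwise, a power of $\gamma$ is an integral element of $\G(k)$ of infinite order. Proposition \ref{vanishing} gives $g\in\G(k)$ and $m\ge1$ such that $g\gamma^mg^{-1}$ lies in $\Gamma_K$ and has period zero. A positive power of this element lies in $\Gamma'$, and hence in $\Delta$. Thus $\Delta$ is exhaustive in $\Gamma$, and Lemma \ref{exhaustive} completes the proof.
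\end{proof}

\section{Lattices of Higher Rank}

In this section we prove Theorem \ref{main2}. Put $N=r+s$, and let $\langle\cdot,\cdot\rangle$ be the hermitian form on $\mathbb{C}^N$ defining $G=\SU(r,s)$, linear in the first variable. Let $\mathcal{Q}\subseteq\mathbb{P}(\mathbb{C}^N)$ be the compact set of isotropic lines. Norms of vectors, linear forms and matrices refer to the standard positive definite form. Zariski closures are taken in the complex group $\SL_N$.

We use the following standard facts about a lattice $\Gamma\subseteq G$.
\begin{itemize}
\item $\Gamma$ is Zariski dense, finitely generated and arithmetic \cite{Ma91}.
\item $\Gamma$ contains an $\mathbb{R}$-regular element $h$, as does every Zariski-dense subgroup \cite{Pr94}. In particular, counted with multiplicity, $h$ has exactly one eigenvalue $\lambda_+$ of maximal modulus and exactly one eigenvalue $\lambda_-$ of minimal modulus.
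\item Every $\Gamma$-orbit in the quotient of $G$ by a parabolic subgroup is dense \cite[Lemma 8.5]{Mo73}. In particular, this holds for $\mathcal{Q}$.
\end{itemize}

Fix such an $h$. For a vector $x$ and a linear form $f$, write $x\otimes f$ for the endomorphism $y\mapsto f(y)x$. Let $x^{\pm}\otimes f^{\pm}$ be the spectral projections of $h$ for $\lambda_{\pm}$. Then $f^{\pm}(x^{\mp})=0$, and as $j\to+\infty$,
\begin{equation}\label{limits}
\lambda_+^{-j}h^j\to x^+\otimes f^+,\qquad\lambda_-^{j}h^{-j}\to x^-\otimes f^-.
\end{equation}

\subsection{Admissible elements}

The following condition replaces the usual requirement that an element have a single dominant eigenvalue.

\begin{defn}
An element $\delta\in G$ is \emph{admissible} if
$$\liminf_{|m|\to\infty}\frac{|f^+(\delta^mx^-)|}{\|\delta^m\|}>0.$$
\end{defn}

\begin{lem}\label{admissible}
Let $\gamma\in\Gamma$ be semisimple of infinite order. Then the set
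$$S(\gamma)=\{c\in\Gamma:c\gamma c^{-1}\text{ is admissible}\}$$
is Zariski dense.
\end{lem}
\begin{proof}
The eigenvalues of an element of $G$ are permuted by $\lambda\mapsto\lambda^*=1/\overline{\lambda}$. Hence $\lambda_-^*=\lambda_+$, the vector $x^-$ is isotropic, and $f^+$ is a multiple of $\langle\cdot,x^-\rangle$. It follows that $c\in S(\gamma)$ if and only if $c^{-1}[x^-]$ belongs to
$$O=\left\{[y]\in\mathcal{Q}:\liminf_{|m|\to\infty}\frac{|\langle\gamma^my,y\rangle|}{\|\gamma^m\|}>0\right\}.$$
The functions $y\mapsto\langle\gamma^my,y\rangle/\|\gamma^m\|$ are uniformly Lipschitz on the unit sphere, so $O$ is open in $\mathcal{Q}$.

We show that $O$ is nonempty. Since $\gamma$ is semisimple and generates an infinite discrete group, its spectral radius $\rho$ is greater than $1$. This is also the spectral radius of $\gamma^{-1}$, so $\|\gamma^m\|\le C\rho^{|m|}$ for all $m$. Let $v$ be an eigenvector whose eigenvalue $\lambda$ has modulus $\rho$. It is orthogonal to every eigenspace other than that of $\lambda^*$. Hence there is an eigenvector $w$ with eigenvalue $\lambda^*$ and $\langle v,w\rangle=\sqrt{-1}$. Both $v$ and $w$ are isotropic, and for $y=v+w$ we obtain
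$$\langle\gamma^my,y\rangle=\sqrt{-1}\left(\lambda^m-(\lambda^*)^m\right).$$
Taking $m=0$ shows that $y$ is isotropic. The right side has modulus at least $\rho^{|m|}-\rho^{-|m|}$, so $[y]\in O$.

Since $\Gamma$-orbits in $\mathcal{Q}$ are dense and $\mathcal{Q}$ is compact, there exist $c_1,\dots,c_l\in\Gamma$ with $\mathcal{Q}=\bigcup_ic_iO$. For each $c\in\Gamma$, we have $c^{-1}[x^-]\in c_iO$ for some $i$, that is, $cc_i\in S(\gamma)$. Thus finitely many translates of $S(\gamma)$ cover $\Gamma$. As $\Gamma$ is Zariski dense in the irreducible variety $\SL_N$, so is $S(\gamma)$.
\end{proof}

Put $P_0=x^+\otimes f^-$. We now move all large powers of a given element close to $P_0$.

\begin{lem}\label{placing}
Let $\gamma\in\Gamma$ be semisimple of infinite order, let $b\in\Gamma$, and let $\mathcal{U}$ be a neighborhood of $[bP_0b^{-1}]$ in $\mathbb{P}(\mathrm{End}\,\mathbb{C}^N)$. Then the set of $a\in\Gamma$ such that $[a\gamma^ma^{-1}]\in\mathcal{U}$ for all sufficiently large $|m|$ is Zariski dense.
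\end{lem}
\begin{proof}
Denote this set by $R$. Let $c\in S(\gamma)$ and $\delta=c\gamma c^{-1}$. There is $\kappa>0$ such that, for all large $|m|$, the matrix $\delta^m/\|\delta^m\|$ lies in
$$\mathcal{D}=\{D:\|D\|=1,\ |f^+(Dx^-)|\ge\kappa\}.$$
By (\ref{limits}), uniformly for $D\in\mathcal{D}$,
$$(\lambda_-/\lambda_+)^jh^jDh^{-j}\to f^+(Dx^-)P_0.$$
Hence $bh^jc\in R$ for all sufficiently large $j$.

Let $Z_j$ be the Zariski closure of $\{h^l:l\ge j\}$. This decreasing sequence stabilizes, and $Z_{j+1}=hZ_j$. So all the $Z_j$ are equal, and they contain $1$. Consequently, $bc$ lies in the Zariski closure of $R$. The conclusion now follows from Lemma \ref{admissible}.
\end{proof}

\subsection{Construction of the free subgroup}

We call $x\otimes f$ and $x'\otimes f'$ \emph{transverse} if $f(x')\ne0$ and $f'(x)\ne0$.

\begin{lem}\label{table}
There exist elements $b_i\in\Gamma$ and compact sets $B_i,\Omega_i\subseteq\mathbb{P}(\mathbb{C}^N)$, for $i\ge1$, with the following properties.
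\begin{enumerate}[(i)]
\item $B_i\cap\Omega_i=\emptyset$, $[x^+]\in\Omega_i$, and $B_j\subseteq\Omega_i$ for $j\ne i$.
\item The point $[b_iP_0b_i^{-1}]$ has a neighborhood $\mathcal{U}_i$ such that $g\Omega_i\subseteq B_i$ for every $g\in G$ with $[g]\in\mathcal{U}_i$.
\end{enumerate}
\end{lem}
\begin{proof}
By Zariski density, we can choose $c\in\Gamma$ such that
$$f^+(cx^+),\qquad f^-(c^{-1}x^-),\qquad f^-(cx^+),\qquad f^-(c^{-1}x^+)$$
are all nonzero. By the first two conditions and (\ref{limits}), the conjugates of $P_0$ by $h^jc$ converge projectively to $P_0$. By the last two, each of these conjugates is transverse to $P_0$. Transversality is an open condition, so we can choose $j_1<j_2<\cdots$ inductively such that, with $b_i=h^{j_i}c$ and $P_i=b_iP_0b_i^{-1}$, the endomorphisms $P_0,P_1,P_2,\dots$ are pairwise transverse.

For $i\ge0$, write $[P_i]=[x_i\otimes f_i]$ with $\|x_i\|=\|f_i\|=1$. Then $f_i(x_i)=0$ and $[x_0]=[x^+]$. For $i\ge1$, put
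$$\varepsilon_i=\inf_{j\ge0,\ j\ne i}\min\{|f_i(x_j)|,|f_j(x_i)|\}.$$
This is positive because $[P_j]\to[P_0]$. With $y$ ranging over unit vectors, define
$$B_i=\{[y]:\|y-x_i\|\le\varepsilon_i/3\},\qquad\Omega_i=\{[y]:|f_i(y)|\ge\varepsilon_i/2\}.$$
We have $|f_i|\le\varepsilon_i/3$ on $B_i$ and $|f_i(x_0)|\ge\varepsilon_i$. If $j\ne i$ and $[y]\in B_j$, then
$$|f_i(y)|\ge|f_i(x_j)|-\varepsilon_j/3\ge\tfrac23|f_i(x_j)|\ge\tfrac23\varepsilon_i.$$
This proves (i). The endomorphism $P_i$ vanishes on no line in the compact set $\Omega_i$, and maps $\Omega_i$ to the interior point $[x_i]$ of $B_i$. Hence all nearby endomorphisms map $\Omega_i$ into $B_i$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Enumerate the semisimple elements of infinite order in $\Gamma$ as $\gamma_1,\gamma_2,\dots$. Let $T_i$ be the identity component of the Zariski closure of $\langle\gamma_i\rangle$. It is a nontrivial torus. We inductively choose elements $a_i\in\Gamma$, and let $H_i$ be the closed connected subgroup of $\SL_N$ generated by the tori $a_jT_ja_j^{-1}$ with $j\le i$, starting from $H_0=1$.

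If $H_{i-1}\ne\SL_N$, then $aT_ia^{-1}\not\subseteq H_{i-1}$ is a nonempty Zariski-open condition on $a$, because the conjugates of $T_i$ generate $\SL_N$. By Lemma \ref{placing}, we can therefore choose $a_i\in\Gamma$ and $n_i\ge1$ such that $H_i\ne H_{i-1}$ unless $H_{i-1}=\SL_N$, and such that $g_i=a_i\gamma_i^{n_i}a_i^{-1}$ satisfies $[g_i^m]\in\mathcal{U}_i$ for all $m\ne0$. Let $\Delta$ be the group generated by the $g_i$. It contains a $\Gamma$-conjugate of a positive power of every semisimple element of $\Gamma$. Its Zariski closure contains every $H_i$, and $H_i=\SL_N$ for $i\ge N^2$ by dimension. So $\Delta$ is Zariski dense.

Let $w=g_{i_1}^{m_1}\cdots g_{i_l}^{m_l}$, where $l\ge1$, the exponents are nonzero, and consecutive indices are distinct. Applying Lemma \ref{table} from right to left gives
\begin{equation}\label{pingpong}
w[x^+]\in B_{i_1}.
\end{equation}
Since $[x^+]\notin B_{i_1}$, we have $w\ne1$. Hence $\Delta$ is free on the $g_i$. In particular, $\Delta$ has trivial center and is not finitely generated. As $S$-arithmetic subgroups of semisimple groups over number fields are finitely generated \cite{PlR94}, $\Delta$ is not $S$-arithmetic. It is weakly commensurable to $\Gamma$ by Lemma \ref{exhaustive}.
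\end{proof}

\section{Applications}

\subsection{Rational length spectra}

We prove Corollary \ref{lengths}. Let $X$ be the symmetric space of $G$. For a semisimple element $\gamma\in G$, put $\ell(\gamma)=\min_{x\in X}d(x,\gamma x)$. Then
$$\ell(g\gamma^mg^{-1})=m\,\ell(\gamma)\qquad(g\in G,\ m\ge1).$$
For a torsion-free discrete subgroup $\Lambda\subseteq G$, the set $L(\Lambda\backslash X)$ consists of the numbers $\ell(\gamma)$ with $\gamma\in\Lambda$ nontrivial and semisimple \cite[\S8]{PR09}.

Let $\Delta$ be the subgroup given by Theorem \ref{main} or Theorem \ref{main2}, and put $M'=\Delta\backslash X$. In both cases $\Delta$ has infinite index in $\Gamma$; in the second, this is because $\Gamma$ is finitely generated and $\Delta$ is not. So $M'$ has infinite volume. The inclusion $\Delta\subseteq\Gamma$ gives $L(M')\subseteq L(M)$. Since $\Delta$ is exhaustive, every element of $L(M)$ has a positive integer multiple in $L(M')$. Hence $\mathbb{Q}\cdot L(M')=\mathbb{Q}\cdot L(M)$. The remaining assertions follow from Theorem \ref{main} and Lemma \ref{morse}(i).

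\subsection{Unipotent elements}

We prove Corollary \ref{unipotent} by showing that the group $\Delta$ constructed in Section 4 has no nontrivial unipotent element. Suppose that $w$ is one. Powers of the $g_i$ are semisimple, so after conjugating in $\Delta$ we may assume that
$$w=g_{i_1}^{m_1}\cdots g_{i_l}^{m_l}$$
is reduced, with $l\ge2$ and $i_1\ne i_l$. By (\ref{pingpong}), for every $m\ge1$,
$$w^m[x^+]\in B_{i_1},\qquad w^{-m}[x^+]\in B_{i_l}.$$
Since $w$ is unipotent, $w^mx^+$ is a polynomial in $m\in\mathbb{Z}$. Hence $w^m[x^+]$ converges to the line spanned by its leading coefficient, both as $m\to+\infty$ and as $m\to-\infty$. This is impossible, because $B_{i_1}$ and $B_{i_l}$ are disjoint compact sets by Lemma \ref{table}(i).

\end{document}
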